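# Homoclinic and Heteroclinic Motions in Multistable Hybrid Systems with Impacts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an impulsive system whose forcing and impacts are generated by a discrete map. Homoclinic orbits of the map are known to produce homoclinic solutions when the nonlinearities are small enough to make the bounded solution unique. We dispense with both smallness and uniqueness. Suppose that the system is dissipative, and that along a reference orbit of the map it is Poisson stable and has a shadowing property. Then another orbit is homoclinic to the reference orbit if and only if the two orbits generate a homoclinic pair of bounded solutions. The homoclinic excursion may be arbitrarily large, and no transversality is required along it. A corresponding equivalence holds for heteroclinic motions. The results apply to a double-well Duffing equation with impacts of any strength and to generic scalar periodic equations. Counterexamples show that neither Poisson stability nor shadowing can be omitted.

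**Keywords:** Impulsive systems; Multistability; Homoclinic motion; Heteroclinic motion; Shadowing; Duffing equation with impacts

## 1 Introduction

Differential equations with impulses model processes whose continuous evolution is interrupted by instantaneous changes [1]. Many of these processes, such as the vibration of a buckled beam under repeated blows, have several coexisting steady regimes. This paper is concerned with homoclinic and heteroclinic motions in that situation.

We consider the system

$$
\begin{aligned}
&x'=A(t)x+f(t,x)+g(t,\zeta),\quad t\ne\theta_k,\\
&\Delta x|_{t=\theta_k}=B_kx+J_k(x)+\zeta_k,
\end{aligned}\tag{1.1}
$$

in $\mathbb R^n$. The moments $\theta_k$, $k\in\mathbb Z$, increase strictly from $-\infty$ to $\infty$, the functions $A,f,J_k$ are continuous, and $B_k$ are constant matrices. Solutions are left continuous, and $g(t,\zeta)=\zeta_k$ on $(\theta_{k-1},\theta_k]$. The sequence $\zeta$ belongs to the set $\Theta$ of two-sided orbits of

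$$\zeta_{k+1}=F(\zeta_k),\tag{1.2}$$

where $F$ is a continuous self-map of a bounded set $\Lambda\subset\mathbb R^n$.

The generation of homoclinic solutions by a discrete map goes back to Akhmet [2, 3]. Fen and Tokmak Fen [4] proved that (1.1) inherits the homoclinic and heteroclinic orbits of (1.2) if the linear part is exponentially stable and $f$, $J_k$ are bounded with small Lipschitz constants. The method was carried over to time scales [5] and to equations with piecewise constant argument [6]. It rests on the fact that each orbit of the map determines a single bounded solution.

Large perturbations are treated by the global continuation theorem of Pötzsche and Skiba [7], which assumes that the limit equations have no bounded solution except zero. Multistable Morse–Smale systems have been studied under small nonautonomous perturbations, for example in [8]. Conley index methods detect connections between invariant sets of the limit systems [9, 10].

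The difficulty in the multistable case is that a large excursion can move a solution from one regime to another. A bounded solution then need not approach the *same* reference solution at both ends of the time axis. We prove that at least one of them does. For gradient Morse–Smale flows and generic transients, this is suggested by the Hopf trace formula applied to the continuation map of Morse homology [11]. Our argument needs no gradient structure and no genericity of the transient, and it allows chaotic dynamics and nonperiodic reference orbits. It combines Brouwer's theorem, shadowing, and an idempotent in a finite semigroup of return relations. The resulting Theorem 3.1 contains the main theorem of [4].

Section 2 states the hypotheses and gives criteria for them. The main results are proved in Section 3. Section 4 contains applications and counterexamples, and Section 5 concludes the paper.

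## 2 Preliminaries

An *input* is any sequence $\xi=\{\xi_k\}_{k\in\mathbb Z}$ in $\Lambda$. It may be substituted for $\zeta$ in (1.1). Let $X_k(t,y,\sigma)$ be the solution of $x'=A(t)x+f(t,x)+\sigma$ with $x(\theta_{k-1})=y$, and put

$$P_k(y,\sigma)=x+B_kx+J_k(x)+\sigma,\qquad\text{where } x=X_k(\theta_k,y,\sigma).$$

The values $x_k=x(\theta_k+)$ of a solution with input $\xi$ satisfy $x_k=P_k(x_{k-1},\xi_k)$. We call such a sequence a *$\xi$-orbit*. The *$\xi$-defects* of an arbitrary sequence $y$ are the numbers $d_k=\|y_k-P_k(y_{k-1},\xi_k)\|$.

Two conditions are assumed throughout.

**(A1)** The solution $X_k$ exists and is unique on $[\theta_{k-1},\theta_k]$. The maps $(y,\sigma)\mapsto X_k(t,y,\sigma)$ and $y\mapsto B_ky+J_k(y)$ are bounded and Lipschitz on bounded sets, uniformly in $k$ and $t$.

**(A2)** There is $\rho>0$ with the following property. For each $r>0$ there are a number $R(r)$ and an integer $T(r)\ge1$ such that, for every input, an orbit with $\|x_a\|\le r$ satisfies $\|x_k\|\le R(r)$ for $k\ge a$ and $\|x_k\|\le\rho$ for $k\ge a+T(r)$.

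Let $K\subset D$ be the closed balls about the origin of radii $\rho$ and $R(\rho)$, and put $T_0=T(\rho)$. Fix $L\ge1$ such that

$$\|P_k(y,\sigma)-P_k(y',\sigma')\|\le L\big(\|y-y'\|+\|\sigma-\sigma'\|\big)\quad\text{on } D\times\Lambda .$$

Denote by $\mathscr A_\xi$ the set of solutions with input $\xi$ that are bounded on $\mathbb R$. By (A1), we may identify $\phi\in\mathscr A_\xi$ with the bounded $\xi$-orbit $\phi_k=\phi(\theta_k+)$. By (A2), this orbit lies in $K$. The set $\mathscr A_\xi$ is nonempty, because the orbits that start from $0$ at the indices $-1,-2,\dots$ have a termwise convergent subsequence.

For a reference input $\zeta$, write $G_k=P_k(\cdot,\zeta_k)$. We use three properties of $\zeta$.

**(R)** *Poisson stability.* There are integers $\tau_j^+\to\infty$ and $\tau_j^-\to-\infty$ such that $G_{k+\tau_j^\pm}(y)\to G_k(y)$ for all $k$ and all $y\in D$.

**(S)** *Shadowing.* There are $\delta_0>0$ and a nondecreasing function $\gamma$, with $\gamma(s)\to\gamma(0)=0$ as $s\to0$, such that the following holds. If $\xi$ is an input with $\sup_k\|\xi_k-\zeta_k\|\le\delta_0$ and $y$ is a sequence in $D$ with $\xi$-defects $d_k\le\delta_0$, then some $z\in\mathscr A_\xi$ satisfies

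$$\|z_k-y_k\|\le\gamma\Big(\sup_j2^{-|k-j|}d_j\Big),\qquad k\in\mathbb Z.\tag{2.1}$$

**(U)** *Uniform convergence.* For every $\varepsilon>0$ there is $T_\varepsilon$ such that any two $\zeta$-orbits starting in $K$ at the same index are $\varepsilon$-close $T_\varepsilon$ steps later.

We call $\zeta$ **regular** if it satisfies both (R) and (S), or if it satisfies (U).

Inequality (2.1) shows that $z_k-y_k\to0$ in each time direction in which $d_k\to0$. If $P_k$ does not depend on $k$, then (R) holds for every orbit of (1.2) that is Poisson stable in both directions, in particular for periodic and almost periodic orbits. Property (U) describes convergent systems in the sense of Demidovich [12].

We first compare these hypotheses with those of [4]. Conditions (C1)–(C5) of that paper require the following:

- $\det(I+B_k)\ne0$ and $\theta_{k+1}-\theta_k\ge\theta>0$;
- the transition matrix of the linear part satisfies $\|U(t,s)\|\le Ne^{-\omega(t-s)}$ for $t\ge s$, with $\omega>0$;
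- $f$ and $J_k$ are uniformly bounded and have Lipschitz constants $L_f$ and $L_J$ in $x$.

The two remaining conditions are

$$\text{(C6)}\quad N\Big(\frac{L_f}{\omega}+\frac{L_J}{1-e^{-\omega\theta}}\Big)<1,\qquad\qquad \text{(C7)}\quad NL_f+\frac1\theta\ln(1+NL_J)<\omega .$$

**Lemma 2.1.** *Assume (C1)–(C5). If the gaps $\theta_{k+1}-\theta_k$ are bounded, then (A1) and (A2) hold. If (C6) holds, then (A1) and (A2) hold and every input satisfies (U).*

**Proof.** Variation of constants gives $\|x_k\|\le Ne^{-\omega\theta(k-a)}\|x_a\|+C$, with $C$ independent of $a$ and of the input. This proves (A2). We also have $\|I+B_k\|\le N$. Gronwall's inequality on a single interval now gives (A1), provided that the gaps are bounded or $NL_f<\omega$.

Under (C6), choose $\nu\in(0,\omega)$ so small that

$$q=N\Big(\frac{L_f}{\omega-\nu}+\frac{L_J}{1-e^{-(\omega-\nu)\theta}}\Big)<1 .$$

Take two solutions $x,\tilde x$ with the same input, and let $M$ be the supremum of $e^{\nu(t-\theta_a)}\|x(t)-\tilde x(t)\|$ over a bounded interval $(\theta_a,t_1]$. Variation of constants yields $M\le N\|x_a-\tilde x_a\|+qM$. The resulting bound on $M$ does not depend on $t_1$, and (U) follows. $\square$

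Next we give a criterion for (S) that involves no smallness. It requires some smoothness.

**(A3)** The derivative $D_yP_k$ exists and is uniformly continuous on bounded subsets of $\mathbb R^n\times\Lambda$, uniformly in $k$.

A *limit system* of $\zeta$ is a sequence of maps $\tilde G_k$ such that, for some integers $\tau_j$, we have $G_{k+\tau_j}\to\tilde G_k$ in $C^1(D)$ for each $k$.

**(T)** For every limit system and each of its two-sided orbits $x$ in $D$, the adjoint equation $u_{k-1}=D\tilde G_k(x_{k-1})^\top u_k$ has no nonzero solution bounded on $\mathbb Z$.

In the periodic case the limit systems are just the shifts of $\{G_k\}$. Condition (T) is the analogue of Mañé's form of Axiom A with strong transversality [13]. The next lemma is therefore a variant of known shadowing results [14–16]. We prove it because we need the localized estimate (2.1) for maps that may be noninvertible. The treatment of band matrices follows the idea of [17].

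**Lemma 2.2.** *Under (A3), condition (T) implies (S), with $\gamma(s)=Cs^\kappa$ for some $C,\kappa>0$. If $y$ and the maps $P_k(\cdot,\xi_k)$ in (S) have a common period, then $z$ can be chosen with that period. If $G_k=G$ does not depend on $k$, then (T) persists under $C^1(D)$-small changes of $G$.*

**Proof.** Given matrices $Q_k$, define

$$(\mathcal Lv)_k=v_k-Q_kv_{k-1},\qquad(\mathcal L^*u)_k=u_k-Q_{k+1}^\top u_{k+1}.$$

We claim that there are $\delta_1,C_1>0$ such that the conditions

$$y_k\in D,\qquad\|y_k-G_k(y_{k-1})\|\le\delta_1,\qquad\|Q_k-DG_k(y_{k-1})\|\le\delta_1\qquad(k\in\mathbb Z)\tag{2.2}$$

imply

$$\|u\|_\infty\le C_1\|\mathcal L^*u\|_\infty\quad\text{for all bounded } u.\tag{2.3}$$

Otherwise, for each $j$ there are data satisfying (2.2) with $\delta_1=1/j$, and a sequence $u^j$ with $\|u^j\|_\infty=1$ and $\|\mathcal L^*u^j\|_\infty<1/j$. Shift the indices so that $\|u^j_0\|\ge1/2$. The Arzelà–Ascoli theorem and a diagonal argument produce a limit system, one of its orbits in $D$, and a nonzero bounded solution of the adjoint equation. This contradicts (T). The claim also proves the last assertion of the lemma.

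Now let $\xi$ and $y$ be as in (S), and put $Q_k=D_yP_k(y_{k-1},\xi_k)$. Then $\|Q_k\|\le L$, and (2.2) holds if $\delta_0$ is small. Choose $\lambda\in(0,1)$ with $C_1L(\lambda^{-1}-1)\le1/2$. For $u\in\ell^2$ and fixed $j$, the sequence $\tilde u_k=\lambda^{|k-j|}u_k$ satisfies

$$\|(\mathcal L^*\tilde u)_k\|\le\lambda^{|k-j|}\|(\mathcal L^*u)_k\|+L(\lambda^{-1}-1)\|\tilde u\|_\infty .$$

Hence (2.3) gives $\|u_j\|\le2C_1\sup_k\lambda^{|k-j|}\|(\mathcal L^*u)_k\|$. Squaring and summing over $j$, we obtain $c_1I\le\mathcal L\mathcal L^*\le c_2I$ on $\ell^2$, with constants $0<c_1<c_2$ independent of $\xi$ and $y$.

The operator $\mathcal L\mathcal L^*$ is block tridiagonal. In the series

$$(\mathcal L\mathcal L^*)^{-1}=c_2^{-1}\sum_{i\ge0}\big(I-c_2^{-1}\mathcal L\mathcal L^*\big)^i,$$

the $i$-th power has norm at most $(1-c_1/c_2)^i$, and its $(k,j)$ block vanishes for $i<|k-j|$. Therefore the blocks of $\mathcal R=\mathcal L^*(\mathcal L\mathcal L^*)^{-1}$ satisfy $\|\mathcal R_{kj}\|\le C_2\beta^{2|k-j|}$, with uniform constants $C_2$ and $\beta\in[1/2,1)$. Thus $\mathcal R$ is a right inverse of $\mathcal L$ on bounded sequences as well. Its norm there is at most $C_3=C_2\sum_j\beta^{|j|}$.

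Put $\hat d_k=\sup_j\beta^{|k-j|}d_j$. Since $\hat d_j\le\beta^{-|k-j|}\hat d_k$, the bounds $\|w_j\|\le c\,\hat d_j$ for all $j$ imply $\|(\mathcal Rw)_k\|\le c\,C_3\hat d_k$. The sequence $y+v$ is a $\xi$-orbit exactly when $(\mathcal Lv)_k=h_k+\mathcal N_k(v_{k-1})$, where

$$h_k=P_k(y_{k-1},\xi_k)-y_k,\qquad\mathcal N_k(w)=P_k(y_{k-1}+w,\xi_k)-P_k(y_{k-1},\xi_k)-Q_kw .$$

By (A3), we can take $\delta_0\le1$ so small that every $\mathcal N_k$ has Lipschitz constant at most $\beta/(2C_3)$ on $\|w\|\le2C_3\delta_0$. On the closed set $\{v:\|v_k\|\le2C_3\hat d_k\text{ for all }k\}$ we then have

$$\|h_k+\mathcal N_k(v_{k-1})\|\le\hat d_k+\beta\hat d_{k-1}\le2\hat d_k .$$

So $v\mapsto\mathcal R(h+\mathcal N(v))$ maps this set into itself, and it is a contraction in the supremum norm. Let $v$ be its fixed point, and write $\beta=2^{-\kappa}$ with $0<\kappa\le1$. Since $d_j\le1$, the orbit $z=y+v$ satisfies (2.1) with $\gamma(s)=2C_3s^\kappa$.

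For periodic data the contraction commutes with the shift by a period, so its unique fixed point is periodic. $\square$

## 3 Homoclinic and heteroclinic motions

We use the terminology of [2–4]. For $\zeta\in\Theta$, the sets $W^s(\zeta)$ and $W^u(\zeta)$ consist of those $\eta\in\Theta$ for which $\eta_k-\zeta_k\to0$ as $k\to\infty$ and as $k\to-\infty$, respectively. An orbit $\eta$ is *homoclinic* to $\zeta$ if it lies in both sets. It is *heteroclinic* to $\zeta^1,\zeta^2$ if it differs from both and lies in $W^s(\zeta^1)\cap W^u(\zeta^2)$. The set $\Theta$ is *hyperbolic* if neither $W^s(\zeta)$ nor $W^u(\zeta)$ reduces to $\{\zeta\}$ for any $\zeta$.

The same notions apply to $\mathscr A=\bigcup_{\zeta\in\Theta}\mathscr A_\zeta$, with limits taken as $t\to\pm\infty$.

**Lemma 3.1.** *Let $\zeta,\eta\in\Theta$, $\phi\in\mathscr A_\zeta$ and $\psi\in\mathscr A_\eta$.*

*(a) We have $\psi\in W^s(\phi)$ if and only if $\eta\in W^s(\zeta)$ and $\psi_k-\phi_k\to0$ as $k\to\infty$. If $\eta\ne\zeta$, then $\psi\ne\phi$.*

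*(b) If $\zeta$ satisfies (U), then $\mathscr A_\zeta=\{\phi\}$, and $\eta\in W^s(\zeta)$ implies $\psi\in W^s(\phi)$.*

*The analogous statements hold for unstable sets.*

**Proof.** Sufficiency in (a) follows from (A1). The rest of (a) follows from (A1) and the identity

$$\eta_k-\zeta_k=\psi_k-\phi_k-(I+B_k)\big(\psi(\theta_k)-\phi(\theta_k)\big)-J_k(\psi(\theta_k))+J_k(\phi(\theta_k)).$$

For (b), compare both $\psi$ and $\phi$ with the $\zeta$-orbit that starts from $\psi_{k-T_\varepsilon}$ at the index $k-T_\varepsilon$. This gives

$$\|\psi_k-\phi_k\|\le\varepsilon+T_\varepsilon L^{T_\varepsilon}\max_{k-T_\varepsilon<j\le k}\|\eta_j-\zeta_j\|$$

for every $\varepsilon>0$, which proves both claims. $\square$

The convergent case is thus elementary. For the multistable case we need a combinatorial statement. The use of idempotents to organize return times is classical in topological dynamics [18].

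Let $E_k\subset V\times V$, $k\in\mathbb Z$, be relations on a finite set $V$. A *path* is a sequence $v_k$, indexed by consecutive integers, with $(v_{k-1},v_k)\in E_k$. An integer $\tau$ is an *$M$-return* if $|\tau|>M$ and $E_{k+\tau}=E_k$ for $|k|\le M$.

**Lemma 3.2.** *Suppose that positive and negative $M$-returns exist for every $M$. Then for each $m\ge0$ there are $b>m$ and an infinite set $\mathcal T$ of integers greater than $b$ with the following property. If $\tau\in\mathcal T$ and $w$ is the endpoint of a path on $[m,b]$, then there are paths $p$ on $(-\infty,b]$ and $q$ on $(-\infty,b-\tau]$ such that*

$$p_b=q_{b-\tau}=w,\qquad p_k=q_k\quad\text{for } k\le-\tau .$$

**Proof.** Compose relations from left to right, and write $E(i,j]=E_{i+1}\cdots E_j$. Thus $(u,v)\in E(i,j]$ means that a path leads from $u$ at the index $i$ to $v$ at the index $j$.

Let $\mathcal S_+$ be the set of relations that, for every $M$, equal $E(0,\tau]$ for some positive $M$-return $\tau$. Define $\mathcal S_-$ in the same way, using $E(\tau,0]$ and negative returns. Both sets are nonempty, because there are only finitely many relations on $V$.

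If $\tau$ is an $M$-return and $\tau'$ is an $(|\tau|+M)$-return, then $\tau+\tau'$ is an $M$-return with the sign of $\tau'$. Moreover,

$$
\begin{aligned}
E(0,\tau+\tau']&=E(0,\tau']\,E(0,\tau]&&\text{if }\tau>0,\ \tau'>0,\\
E(\tau+\tau',0]&=E(\tau,0]\,E(\tau',0]&&\text{if }\tau<0,\ \tau'<0,\\
E(\tau',0]&=E(0,\tau]\,E(\tau+\tau',0]&&\text{if }\tau>0,\ \tau'<0,\\
E(0,\tau']&=E(0,\tau+\tau']\,E(\tau,0]&&\text{if }\tau<0,\ \tau'>0.
\end{aligned}
$$

The first two identities show that $\mathcal S_+$ and $\mathcal S_-$ are semigroups.

Let $s\in\mathcal S_+$ and $t\in\mathcal S_-$. By the third identity, for every $M$ we can write $t=st'$, where $t'$ is the relation of a negative $M$-return. One value of $t'$ occurs for arbitrarily large $M$, and so belongs to $\mathcal S_-$. Hence $\mathcal S_-\subset s\mathcal S_-$, and equality holds by finiteness. In the same way, the fourth identity gives $\mathcal S_+=\mathcal S_+t$. It follows that $st\in\mathcal S_+\cap\mathcal S_-$. This intersection is therefore a nonempty finite semigroup, and it contains an idempotent $E_*=E_*E_*$.

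Choose $\tau_1>0$ and a positive $(\tau_1+m)$-return $\tau_2$ with $E(0,\tau_1]=E(0,\tau_2]=E_*$. Put $b=\tau_1+\tau_2$. Then

$$E(\tau_2,b]=E(0,b]=E_*,\qquad\tau_2>m .$$

Let $\mathcal T$ consist of all $\tau>0$ such that $-\tau$ is a $b$-return with $E(-\tau,0]=E_*$. It is infinite because $E_*\in\mathcal S_-$.

If $w$ ends a path on $[m,b]$, then $w$ is in the range of $E(\tau_2,b]=E_*$. So for each $\tau\in\mathcal T$, some path on $[-\tau,0]$ ends at $w$. By König's lemma, there is a path $p'$ on $(-\infty,0]$ with $p'_0=w$.

Fix $\tau\in\mathcal T$. We have $(p'_{-\tau},w)\in E_*$, and

$$E(-\tau,b]=E_*E_*=E_*,\qquad E(-\tau,b-\tau]=E(0,b]=E_* .$$

The restriction of $p'$ to $(-\infty,-\tau]$ can therefore be continued so as to reach $w$ at the index $b$. It can also be continued so as to reach $w$ at the index $b-\tau$. These continuations are $p$ and $q$. $\square$

Suppose that $\zeta$ satisfies (R) and (S). Fix $\mu>0$ with

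$$5L\mu+\gamma(5L\mu)\le\delta_0,\tag{3.1}$$

and a finite set $V\subset D$ such that every point of $D$ is within $\mu$ of $V$. Choose $r\in(3L\mu,4L\mu)$ different from the countably many numbers $\|v-G_k(u)\|$, where $u,v\in V$ and $k\in\mathbb Z$. Define

$$E_k=\{(u,v)\in V\times V:\ \|v-G_k(u)\|<r\}.$$

By (R) and the choice of $r$, these relations satisfy the hypothesis of Lemma 3.2. We use three simple facts.

- A path has $\zeta$-defects smaller than $4L\mu$.
- An $\eta$-orbit in $D$ has $\zeta$-defects at most $L\|\eta_k-\zeta_k\|$.
- If a sequence in $D$ has $\zeta$-defects at most $\mu$, then replacing each term by a point of $V$ within $\mu$ of it gives a path. Indeed, the new defects are at most $(2+L)\mu<r$.

The next two lemmas relate the stable and unstable sets of (1.1) to those of (1.2).

**Lemma 3.3.** *If $\zeta$ satisfies (R) and (S), and $\eta\in W^s(\zeta)$, then every $\psi\in\mathscr A_\eta$ lies in $W^s(\phi)$ for some $\phi\in\mathscr A_\zeta$.*

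**Proof.** Choose $m\ge0$ with $L\|\eta_k-\zeta_k\|\le\mu$ for $k\ge m$, and take $b$ from Lemma 3.2. Rounding $\psi$ on $[m,b]$ gives a path whose endpoint $w$ satisfies $\|w-\psi_b\|\le\mu$. Let $p$ be a path on $(-\infty,b]$ that ends at $w$.

Put $y_k=p_k$ for $k\le b$ and $y_k=\psi_k$ for $k>b$. The $\zeta$-defects of $y$ are at most $4L\mu$, and they tend to zero as $k\to\infty$. Property (S) and Lemma 3.1(a) give the required $\phi$. $\square$

**Lemma 3.4.** *Let $\zeta$ satisfy (S), and let $\eta\in W^u(\zeta)$. Then every $\psi\in\mathscr A_\eta$ lies in $W^u(\phi)$ for some $\phi\in\mathscr A_\zeta$. Conversely, for every $\phi\in\mathscr A_\zeta$, the set $W^u(\phi)$ meets $\mathscr A_\eta$.*

**Proof.** Choose $m$ with $L\|\eta_k-\zeta_k\|\le\delta_0$ for $k\le-m$. Given $\psi$, keep its terms for $k\le-m$ and continue them as a $\zeta$-orbit. The resulting sequence lies in $D$. Its $\zeta$-defects are at most $\delta_0$ and tend to zero as $k\to-\infty$, so (S) supplies $\phi$.

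For the converse, define the input

$$\xi_k=\eta_k\quad(k\le-m),\qquad\xi_k=\zeta_k\quad(k>-m).\tag{3.2}$$

Applying (S) to this input and to $y=\phi$ gives $z\in\mathscr A_\xi$ with $z_k-\phi_k\to0$ as $k\to-\infty$. Keep $z_k$ for $k\le-m$ and continue with the input $\eta$. The result is bounded by (A2), and it lies in $W^u(\phi)$. $\square$

These lemmas do not show that a single $\phi$ can serve in both time directions. That is the main step.

**Lemma 3.5.** *If $\zeta$ satisfies (R) and (S), and $\eta$ is homoclinic to $\zeta$, then some $\psi\in\mathscr A_\eta$ is homoclinic to some $\phi\in\mathscr A_\zeta$.*

**Proof.** Choose $m\ge0$ with $L\|\eta_k-\zeta_k\|\le\mu$ for $|k|\ge m$, and take $b$ and $\mathcal T$ from Lemma 3.2. Since $b$ and $m$ are now fixed, we can choose $\tau\in\mathcal T$ so large that $a=b-\tau$ satisfies

$$a\le-m-T_0,\qquad L^{b+m}\,\gamma\big(5L\mu\,2^{a+m+1}\big)\le\mu.\tag{3.3}$$

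*Step 1: a closed segment through the excursion.* By (A2), the map $P_b(\cdot,\eta_b)\circ\dots\circ P_{a+1}(\cdot,\eta_{a+1})$ sends the ball $K$ into itself. Brouwer's theorem gives an $\eta$-orbit $x$ on $[a,b]$ with $x_a=x_b\in K$. This orbit lies in $D$, and $x_{-m}\in K$.

Rounding $x$ on $[m,b]$ gives a path with an endpoint $w$ such that

$$\|w-x_b\|=\|w-x_a\|\le\mu .$$

Let $p$ and $q$ be the paths that Lemma 3.2 associates with $\tau$ and $w$. Thus $p_b=q_a=w$.

*Step 2: construction of $\psi$.* Let $\xi$ be the input (3.2). Put $y_k=q_k$ for $k\le a$ and $y_k=x_k$ for $a<k\le-m$, and continue $y$ as a $\xi$-orbit. This sequence lies in $D$. Its $\xi$-defects are at most $r+\mu\le5L\mu$ for $k\le a$, at most $L\mu$ for $k=a+1$, and zero afterwards. By (S), some $z\in\mathscr A_\xi$ satisfies

$$\|z_{-\tau}-q_{-\tau}\|\le\gamma(5L\mu),\qquad\|z_{-m}-x_{-m}\|\le\gamma\big(5L\mu\,2^{a+m+1}\big).$$

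Let $\psi_k=z_k$ for $k\le-m$, and continue $\psi$ as an $\eta$-orbit. Then $\psi\in\mathscr A_\eta$. On $[-m,b]$, both $\psi$ and $x$ are $\eta$-orbits in $D$, so (3.3) gives $\|\psi_b-x_b\|\le\mu$. Since $p_{-\tau}=q_{-\tau}$, we conclude that

$$\|\psi_{-\tau}-p_{-\tau}\|\le\gamma(5L\mu),\qquad\|\psi_b-p_b\|\le2\mu.\tag{3.4}$$

*Step 3: construction of $\phi$.* Replace the part of $\psi$ that contains the excursion by the path $p$:

$$\tilde y_k=\begin{cases}p_k,&-\tau\le k\le b,\\ \psi_k,&\text{otherwise.}\end{cases}$$

By (3.4), the $\zeta$-defects of $\tilde y$ are bounded as follows:

- by $L\|\eta_k-\zeta_k\|\le\mu$ for $k<-\tau$ and for $k>b+1$;
- by $\mu+\gamma(5L\mu)$ for $k=-\tau$;
- by $4L\mu$ for $-\tau<k\le b$;
- by $\mu+2L\mu$ for $k=b+1$.

By (3.1), all of them are at most $\delta_0$. They also tend to zero as $|k|\to\infty$. Property (S) gives $\phi\in\mathscr A_\zeta$ with $\phi_k-\tilde y_k\to0$ as $|k|\to\infty$. Since $\tilde y_k=\psi_k$ for large $|k|$, Lemma 3.1(a) completes the proof. $\square$

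We can now state the main result.

**Theorem 3.1.** *Assume (A1) and (A2), and let $\eta\in\Theta$.*

*(i) Let $\zeta\in\Theta$ be regular. Then $\eta$ is homoclinic to $\zeta$ if and only if some $\psi\in\mathscr A_\eta$ is homoclinic to some $\phi\in\mathscr A_\zeta$. If $\eta\ne\zeta$, these solutions are distinct.*

*(ii) Let $\zeta^1,\zeta^2\in\Theta$ be regular and different from $\eta$. If $\eta$ is heteroclinic to $\zeta^1,\zeta^2$, then every $\psi\in\mathscr A_\eta$ is heteroclinic to some $\phi^1\in\mathscr A_{\zeta^1}$, $\phi^2\in\mathscr A_{\zeta^2}$. Conversely, if one $\psi\in\mathscr A_\eta$ has this property, then $\eta$ is heteroclinic to $\zeta^1,\zeta^2$.*

*(iii) Let $\Theta$ be hyperbolic. If each of its elements satisfies (S) or (U), then $W^u(\phi)\ne\{\phi\}$ for all $\phi\in\mathscr A$. If each of its elements satisfies (U), then $\mathscr A$ is hyperbolic.*

**Proof.** Lemma 3.1(a) gives the converse implications and the distinctness of the solutions. For reference orbits that satisfy (U), the direct implications follow from Lemma 3.1(b). In the remaining case, (i) follows from Lemma 3.5, (ii) from Lemmas 3.3 and 3.4, and (iii) from the second assertion of Lemma 3.4. $\square$

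By Lemma 2.1, this theorem contains Theorem 3.1 of [4], and (C7) is not needed there. Under (A3) and (T) we have $\gamma(s)=Cs^\kappa$. Step 3 then shows that $\psi_k-\phi_k$ decays exponentially whenever $\eta_k-\zeta_k$ does.

If shadowing also holds along the excursion, the limiting solution can be chosen periodic.

**Theorem 3.2.** *Assume (A1)–(A3). Let $\zeta\in\Theta$ satisfy (T), and suppose that (1.1) with input $\zeta$ is invariant under a time translation that takes each $\theta_k$ to $\theta_{k+\ell}$, where $\ell\ge1$. If $\eta$ is homoclinic to $\zeta$ and satisfies (S), then some $\psi\in\mathscr A_\eta$ is homoclinic to a periodic solution $\phi\in\mathscr A_\zeta$.*

**Proof.** Let $\gamma$ be the function in (S) for $\zeta$. Take $\mu$ so small that $3\mu+L\gamma(3\mu)$ is less than the constants $\delta_0$ of both $\zeta$ and $\eta$. Choose $V$ and $m$ as before, and put $b=m+\ell|V|$. Let $\tau\ge b+m+T_0$ be a multiple of $\ell\,|V|!$. As in Step 1, there is an $\eta$-orbit $x$ in $D$ on $[b-\tau,b]$ with $x_{b-\tau}=x_b$.

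Among the $|V|+1$ points $x_m,x_{m+\ell},\dots,x_b$, two points $x_i,x_j$ with $i<j$ are within $2\mu$ of each other. The periodic repetition of $x_i,\dots,x_{j-1}$ has $\zeta$-defects at most $3\mu$. Lemma 2.2 gives a $\zeta$-orbit $\phi$ of period $j-i$ with $\|\phi_i-x_i\|\le\gamma(3\mu)$. Since $j-i$ divides $\tau$, we have $\phi_{i-\tau}=\phi_i$. Define

$$y_k=\begin{cases}x_{k+\tau},&i-\tau<k\le b-\tau,\\ x_k,&b-\tau<k\le i,\\ \phi_k,&\text{otherwise.}\end{cases}$$

Because $G_{k+\tau}=G_k$, the $\eta$-defects of $y$ are at most $2\mu+L\gamma(3\mu)$. They tend to zero as $|k|\to\infty$. Property (S) for $\eta$ now gives $\psi$. $\square$

## 4 Examples

**Example 4.1 (a double-well Duffing equation).** Consider

$$
\begin{aligned}
&x''+0.2x'-x+x^3=\varepsilon\cos(2\pi t/3)+\alpha\,g(t,\zeta),\quad t\ne3k,\\
&\Delta x'|_{t=3k}=-\varepsilon x'+\alpha\zeta_k,
\end{aligned}\tag{4.1}
$$

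where $0\le\varepsilon\le1$, $\alpha\ne0$, and $\zeta$ is an orbit of $F(s)=4s(1-s)$ on $[0,1]$. This is a system of the form (1.1) with inputs $(0,\alpha\zeta_k)$. With $h(s)=(1-\sqrt{1-s})/2$, the orbit

$$\eta=\{\dots,\ h^2(1/2),\ h(1/2),\ 1/2,\ 1,\ 0,\ 0,\ \dots\}$$

is homoclinic to the zero orbit. We show that *there is $\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$ and every $\alpha\ne0$, the orbit $\eta$ generates a homoclinic solution of (4.1).*

Put $v=x'$ and

$$\mathcal V=\tfrac12v^2+\tfrac14x^4-\tfrac12x^2+\tfrac1{10}xv+2\ \ge\ \tfrac14v^2+\tfrac18x^4+1 .$$

If $u$ denotes the bounded right-hand side of the differential equation, then

$$\mathcal V'=-0.1v^2-0.1x^4+0.1x^2-0.02xv+u(v+0.1x)\le-c_1\mathcal V+c_2$$

with $c_1>0$. An impact increases $\mathcal V$ by at most $c_3\mathcal V^{3/4}$. The values just after the impacts therefore satisfy $\mathcal V_k\le c_4\mathcal V_{k-1}+c_5$ with $c_4<1$, uniformly in $\varepsilon$ and the input. This gives (A2) and forward existence. Conditions (A1) and (A3) follow from smoothness and periodicity.

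Take $\zeta=0$ and $\varepsilon=0$. The energy decreases strictly along nonconstant solutions. So every bounded solution either is the hyperbolic saddle $x=0$ or converges to one of the hyperbolic sinks $x=\pm1$ as $t\to\infty$. At the saddle, the adjoint equation has no nonzero bounded solution. In the other case,

$$u_j=DG(x_j)^\top\cdots DG(x_{k-1})^\top u_k ,$$

and the matrix product tends to zero as $k\to\infty$. Every bounded adjoint solution therefore vanishes, and (T) holds.

The system with input zero does not involve $\alpha$, and its bounded orbits lie in a disc independent of $\varepsilon$. By Lemma 2.2, (T) persists for $\varepsilon\le\varepsilon_0$, with $\varepsilon_0$ independent of $\alpha$. Since (R) is evident, Theorem 3.1(i) applies.

For small $\varepsilon$, the three equilibria continue to three periodic solutions of the reference system. Results that rely on a unique bounded solution therefore do not cover (4.1).

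**Example 4.2 (generic scalar equations).** Let $n=1$, $\theta_k=k$, $B_k=B$ and $J_k=J$. Let $A$ and $f$ be $1$-periodic in $t$. Assume that the linear part is exponentially stable and that $f$ is bounded and of class $C^r$, where $1\le r<\infty$. Let $\zeta^*$ be a fixed point of $F$. Then *for every $J$ in an open dense subset of $C^r_b(\mathbb R)$, each orbit homoclinic to $\zeta^*$ generates a homoclinic solution.* Here $C^r_b(\mathbb R)$ is the space of functions with bounded continuous derivatives of orders $0,\dots,r$. The sizes of $f$, $J$ and their derivatives are unrestricted.

Conditions (A1)–(A3) are verified as in Lemma 2.1. The reference map is

$$G=(1+B)\Phi+J\circ\Phi+\zeta^*,$$

where $\Phi=X_1(1,\cdot,\zeta^*)$ is a $C^r$ diffeomorphism. We have $G(y)=\lambda y+O(1)$ with $|\lambda|<1$. Hence a large compact interval $I$ is mapped into its interior and contains all bounded orbits, also for nearby $J$. Every $C^r$-small change of $G|_I$ is produced by a $C^r$-small change of $J$.

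Kozlovski, Shen and van Strien [19] proved that hyperbolic maps are dense among the $C^r$ self-maps of a compact interval. Hyperbolic means that there are finitely many hyperbolic attracting cycles, and that $|(G^k)'|\ge c\nu^k$ outside their basins, for some $c>0$ and $\nu>1$.

Such a map satisfies (T). An orbit that converges to an attracting cycle is treated as in Example 4.1. Any other two-sided orbit lies outside the basins, and then $u_{k-j}=(G^j)'(x_{k-j})\,u_k$ is unbounded in $j$ unless $u_k=0$. Thus (T) holds for a dense set of $J$, and it is an open condition by Lemma 2.2. Theorem 3.1(i) gives the assertion.

The last two examples show the limits of Theorem 3.1. Both concern the system

$$x'=-x+g(t,\zeta),\quad t\ne k,\qquad\Delta x|_{t=k}=J(x)+\zeta_k,\tag{4.2}$$

with a bounded Lipschitz function $J$, so that (C1)–(C5) hold. For the zero input, $G(y)=y/e+J(y/e)$.

Let $\mathbf e_1$ be the first coordinate vector and $\alpha=2\sup\|J\|+2$. Put

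$$\Lambda=\{0\}\cup\{\pm\alpha2^{-j}\mathbf e_1:j\ge0\},\qquad F(\sigma)=2\sigma\ \text{ for }\|\sigma\|<\alpha,\qquad F(\pm\alpha\mathbf e_1)=0 .$$

Then $\Theta$ consists of the zero orbit and the shifts of the two orbits $\eta^\pm$, where $\eta^\pm_k=\pm\alpha2^k\mathbf e_1$ for $k\le0$ and $\eta^\pm_k=0$ for $k>0$. Any two elements of $\Theta$ are homoclinic to each other, so $\Theta$ is hyperbolic. Each $\psi\in\mathscr A_{\eta^\pm}$ satisfies

$$\Big\|\psi_0-(2-e^{-1})\sum_{j\ge0}e^{-j}\eta^\pm_{-j}\Big\|\le2\sup\|J\| .$$

Consequently,

$$\pm\langle\psi_0,\mathbf e_1\rangle\ge2,\qquad\psi_k=G^k(\psi_0)\quad\text{for } k\ge0.\tag{4.3}$$

**Example 4.3 (Poisson stability cannot be omitted).** Take $n=1$ and $J(x)=\tanh(ex)$, so that $G(y)=y/e+\tanh y$. This map has a hyperbolic source at $0$ and hyperbolic sinks $\pm y^*$, whose basins are the two open half-lines. By (4.3), $\psi_k\to\pm y^*$ for every $\psi\in\mathscr A_{\eta^\pm}$.

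The limit systems of $\eta^-$ are its own shifts and the system with zero input. Each of their bounded orbits either converges to a sink or rests at the source. So $\eta^-$ satisfies (T), and hence (S). The orbit $\eta^+$ is homoclinic to $\eta^-$, yet no element of $\mathscr A_{\eta^+}$ lies in the stable set of an element of $\mathscr A_{\eta^-}$.

In the same example the zero orbit is regular, but the stable set of the zero solution in $\mathscr A$ contains only that solution. Thus $\phi$ cannot be prescribed in Theorem 3.1(i). Moreover, in part (iii), hyperbolicity of $\mathscr A$ can fail even when every orbit satisfies (S).

**Example 4.4 (shadowing cannot be omitted).** Take $n=2$ and define, in polar coordinates,

$$G(re^{i\vartheta})=\varrho(r)\,e^{i(\vartheta+\chi(r))}.$$

The functions $\varrho$ and $\chi$ are continuous and satisfy

- $\varrho(r)=r$ and $\chi(r)=0$ for $r\le1$;
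- $\varrho(1+s)=1+s-s^2$ and $\chi(1+s)=s$ for $0\le s\le1/2$;
- $\varrho(r)=r/e$ and $\chi(r)=0$ for $r\ge3$.

On $[3/2,3]$ they are affine. The function $J(x)=G(ex)-x$ is bounded and Lipschitz, and it realizes $G$ in (4.2).

The zero orbit satisfies (R). Since $1<\varrho(r)<r$ for $r>1$, the bounded two-sided orbits of $G$ are exactly the fixed points in the closed unit disc.

Let $\psi\in\mathscr A_{\eta^+}$. By (4.3), the numbers $s_k=\|\psi_k\|-1$, $k\ge0$, are positive and decrease to zero. Eventually $s_{k+1}=s_k(1-s_k)$, which forces $\sum s_k=\infty$. The angular increments of $\psi_k$ thus tend to zero but have a divergent sum, so $\psi_k$ has no limit. Hence no element of $\mathscr A_{\eta^+}$ lies in the stable set of an element of $\mathscr A_0$, although $\eta^+$ is homoclinic to the zero orbit.

## 5 Conclusions

The transfer of homoclinic and heteroclinic motions from a discrete map to an impulsive system does not depend on small nonlinearities or on uniqueness of the bounded solution. For a dissipative system, Poisson stability and shadowing along the reference orbits are enough, whatever the size of the excursion. Under these hypotheses the connections of the map are also necessary for the corresponding connections of the system. In the multistable case the homoclinic assertion guarantees one suitable pair of solutions, and Example 4.3 shows that the limiting solution cannot be chosen in advance. Example 4.4 shows that conditions (C1)–(C5) of [4] alone do not suffice. We do not know whether the shadowing hypothesis can be removed for area-contracting planar systems such as (4.1) with large $\varepsilon$.
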